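\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{Sharp bounds on the number of minimum dominating sets and total dominating sets in forests of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed ratio $n/\gamma_t>3/2$, we determine up to a constant factor the maximum number of minimum total dominating sets in a forest of order $n$ and total domination number $\gamma_t$. We deduce that this number is at most $292^{n/20}$, and that it exceeds the bound conjectured by Henning, Mohr and Rautenbach by a factor of at most $(2560/2187)^{\gamma_t/8}$. Both bases are best possible, which solves a problem of Petr, Portier and Versteegen. We also determine, up to an absolute constant factor, the maximum number of minimum dominating sets in a forest of given order and domination number.
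\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is \emph{dominating} if it meets every closed neighbourhood $N[v]$, and \emph{total dominating} if it meets every open neighbourhood $N(v)$. The smallest sizes of such sets are the \emph{domination number} $\gamma(G)$ and the \emph{total domination number} $\gamma_t(G)$. We let $\Gamma(G)$ and $\Gamma_t(G)$ count the sets attaining these minima. Whenever we discuss total domination, forests have no isolated vertices. Logarithms are natural.

Fricke, Hedetniemi, Hedetniemi and Hutson \cite{Fricke} raised the problem of bounding $\Gamma$ for trees in terms of $\gamma$. After the bounds of \cite{Alvarado,Edwards}, Petr, Portier and Versteegen \cite{PPV} showed that the maximum over forests is of order $\sqrt5^{\,\gamma}$. For trees on $n$ vertices, Rote's computer-assisted theorem on minimal dominating sets \cite{Rote} shows that the maximum is of order $95^{n/13}$. Our first result takes both parameters into account. It gives these two growth rates at the ratios $n/\gamma=5/2$ and $n/\gamma=13/6$.

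\begin{theorem}\label{th:dom}
Let $r=n-2\gamma$ satisfy $1\le r\le\gamma/2$. Write $\gamma=g_1+\dots+g_r$ with integers $g_i$ differing by at most one, and put $f(n,\gamma)=\prod_{i=1}^r(3\cdot2^{g_i-1}-1)$. Every forest of order $n$ and domination number $\gamma$ has at most $f(n,\gamma)$ minimum dominating sets, and some tree with these parameters has at least $\frac25f(n,\gamma)$.
\end{theorem}

Our main subject is total domination, where neither the sharp growth rate in $n$ nor the one in $n$ and $\gamma_t$ was known. Henning, Mohr and Rautenbach \cite{HMR} made the following conjecture.

\begin{conjecture}\label{conj}
Every tree $T$ of order $n\ge2$ satisfies $\Gamma_t(T)\le(2n/\gamma_t-1)^{\gamma_t/2}$.
\end{conjecture}

As in \cite{PPV}, we measure a forest $F$ against this bound by
\[
\lambda(F)=\Gamma_t(F)^{1/\gamma_t}(2n/\gamma_t-1)^{-1/2}.
\]
Henning et al.\ proved that $\lambda(F)\le8\sqrt e\approx13.19$. Petr et al.\ refuted the conjecture by a tree with $\lambda>1.000017$ and asked for the supremum of $\lambda$. We determine it.

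\begin{theorem}\label{th:lambda}
The supremum of $\lambda$, over forests as well as over trees, is $(2560/2187)^{1/8}\approx1.01988$.
\end{theorem}

In terms of the order alone, Henning et al.\ gave forests with $4^{n/5}\approx1.3195^n$ minimum total dominating sets and proved the upper bound $1.4865^n$. Taletskii \cite{Tal} lowered the latter to $\sqrt2^{\,n}$ for trees. We close this gap too.

\begin{theorem}\label{th:order}
Every forest $F$ of order $n$ satisfies $\Gamma_t(F)\le292^{n/20}\approx1.3282^n$. For every $n\ge4$, some tree of order $n$ has $292^{\lfloor(n-4)/20\rfloor}$ minimum total dominating sets.
\end{theorem}

Both results come from a solution of the extremal problem for every ratio $n/\gamma_t$, which we now describe. For $k,j\ge2$, a \emph{bush} $B$ of \emph{type} $(k,j)$ is built as follows. Take an edge $pq$, give $p$ a set $X$ of $k-1$ further neighbours and $q$ a set $Y$ of $j-1$ further neighbours, and choose a \emph{root} $w\in X$. Then take $t\ge0$ stars $K_{1,m_1},\dots,K_{1,m_t}$ with all $m_i\ge2$, and join one leaf of each star to a vertex of $(X\cup Y)\setminus\{w\}$.

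Let $n(B)$ be the order of $B$, let $\tau(B)=2t+2$, and let $Z(B)$ count the sets of $\tau(B)$ vertices that contain a neighbour of every vertex other than $w$. If $\psi_x$ is the product of $1-1/m_i$ over the stars joined to $x$, then
\begin{equation}\label{eq:Z}
Z(B)=m_1\cdots m_t\Bigl(1+(j-1)\prod_{x\in X\setminus\{w\}}(1-\psi_x)\Bigr)\Bigl(1+(k-1)\prod_{y\in Y}(1-\psi_y)\Bigr).
\end{equation}
The \emph{point} of a bush $B$ is $\bigl(\frac{n(B)}{\tau(B)},\frac{\log Z(B)}{\tau(B)}\bigr)$, and the point of a star $K_{1,m}$ with $m\ge2$ is $\bigl(\frac{m+1}2,\frac{\log m}2\bigr)$. Let $\Phi$ be the least concave function on $[3/2,\infty)$ whose graph lies on or above all these points.

\begin{theorem}\label{th:main}
Every forest $F$ with $n/\gamma_t>3/2$ satisfies
\[
\Gamma_t(F)\le e^{\gamma_t\Phi(n/\gamma_t)}.
\]
Conversely, for every compact interval $K\subset(3/2,\infty)$ there is $c_K>0$ such that, whenever $n/\gamma_t\in K$ and $\gamma_t$ is sufficiently large, some tree of order $n$ and total domination number $\gamma_t$ has at least $c_Ke^{\gamma_t\Phi(n/\gamma_t)}$ minimum total dominating sets.
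\end{theorem}

The proof shows that finitely many bushes determine $\Phi$ on $K$. Conjecture~\ref{conj} corresponds to the curve $\frac12\log(2\rho-1)$ through the points of the stars. Our last result says that it fails exponentially at every ratio above $3/2$, and gives the asymptotic size of the error.

\begin{theorem}\label{th:gap}
Let $M=2\rho-1$. Then $\Phi(\rho)>\frac12\log M$ for all $\rho>3/2$, and as $\rho\to\infty$,
\[
\Phi(\rho)=\frac12\log M+\frac{1+o(1)}{\sqrt e\,M^{3/2}\log M}.
\]
\end{theorem}

The proofs start from the packing theorems of Meir and Moon \cite{MM} and of Rall \cite{Rall}, which cut a forest into stars and double stars. We then show that everything hanging from one piece can be exchanged for pendant stars. Bounding a bilinear recursion on trees by means of a convex set is in the spirit of \cite{Rote}, but our argument needs no computer search. The idea of dominating a vertex cheaply through many pendant stars, and that of joining many copies of a small tree to one vertex, come from the constructions in \cite{Rote,PPV}.

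\section{Minimum dominating sets in forests}

A \emph{packing} is a set of vertices with pairwise disjoint closed neighbourhoods. By \cite{MM}, every forest has a packing $P$ of size $\gamma$. A minimum dominating set therefore consists of one vertex from each $N[p]$, $p\in P$.

In this section and the next, we order pairs $(z,u)$ coordinatewise, and multiply those with $0\le u\le z$ by the rule
\[
(z_1,u_1)*(z_2,u_2)=\bigl(z_1z_2,\ z_1z_2-(z_1-u_1)(z_2-u_2)\bigr).
\]
This product is commutative, associative, bilinear and non-decreasing in each argument.

\subsection{Proof of the upper bound}

\begin{lemma}\label{lem:dom}
Let $2/\sqrt5\le s<1$, and let $A$ be the maximum of $s^g(\frac32-2^{-g})$ over integers $g\ge1$. Then every forest $F$ satisfies $\Gamma(F)\le A^{n-2\gamma}(2/s)^\gamma$.
\end{lemma}

To deduce the upper bound in Theorem~\ref{th:dom}, let $g=\lfloor\gamma/r\rfloor\ge2$ and choose $s$ so that the terms with indices $g$ and $g+1$ are equal. Then $2/\sqrt5<10/11\le s<1$. By log-concavity both terms equal $A$, so $A^r(2/s)^\gamma=f(n,\gamma)$.

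We turn to the proof of the lemma. Note that $1\le A\le3/2$. A \emph{packed tree} is a tree with a packing $P$ whose closed neighbourhoods, called \emph{blocks}, cover all vertices. Vertices outside $P$ are \emph{outer}, and edges between different blocks join outer vertices. A \emph{selection} consists of one vertex from each block. Its \emph{weight} is the product of $A^{2-|R|}s/2$ over all blocks $R$.

Deleting the vertices of $F$ not dominated by a maximum packing leaves a union of packed trees. As $A\ge1$, it suffices to show that the dominating selections of a packed tree have total weight at most $1$. This is clear for a single vertex.

A \emph{branch} is a packed tree rooted at an outer vertex $w$. A selection is \emph{good} if it dominates every vertex except possibly $w$. Let $z$ be the total weight of the good selections, $z'$ the weight of those dominating $w$, and $u$ the weight of those containing $w$. We prove by induction on the order that
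\begin{equation}\label{eq:ind1}
z\le1,\qquad u\le s/2,\qquad\text{and either }z\le s\text{ or }z'\le s^{5/2}.
\end{equation}
Since $z'\le z$, this will prove the lemma.

Removing the block $N[p]$ that contains $w$ leaves smaller branches, each joined by its root to an outer vertex $x$ of that block. Those joined to $x$ form the \emph{bundle} at $x$. Let $z_x$ be the product of their values $z$, and let $(z'_x,u_x)$ be the $*$-product of their pairs $(z',u)$, the empty product being $(1,0)$. The bundle contributes the factor $z_x$ if $x$ is selected, $z'_x$ if $p$ is selected, and $u_x$ if it has to dominate $x$. Hence, with $d=|N[p]|-2$,
\begin{equation}\label{eq:rec1}
z'=\frac{s}{2A^d}\Bigl(\prod_xz'_x+\sum_xz_x\prod_{y\ne x}u_y\Bigr).
\end{equation}
Replacing $u_w$ by $z'_w$ gives $z$. By induction all bundle factors are at most $1$. Thus $u\le s/2$, and $z\le s$ if $d=0$. We may therefore assume $d\ge1$.

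\begin{claim}\label{cl:bundle1}
For each $x$ there is an integer $l\ge0$ with $z_x+z'_x\le2s^l$ and $u_x\le s^l(1-2^{-l})$.
\end{claim}

\begin{proof}
Suppose the bundle consists of $t$ branches with $z\le s$ and $i$ other branches. Then $z_x\le s^t$ and $z'_x\le s^{t+5i/2}$. Each branch has $(z',u)\le(s,s/2)$, so $u_x\le s^{t+i}(1-2^{-t-i})$. If $s^i\ge3/4$, then $l=t+i$ works, because $1+\xi^{5/2}\le2\xi$ on $[3/4,1]$ by convexity.

Otherwise $u_x\le z'_x\le s^t/2$. Since $s^2\ge4/5$, the choice $l=t+2$ works.
\end{proof}

The claim also gives $z'_x\le s^l$. In \eqref{eq:rec1} the coefficient of $z_x$ is at most that of $z'_x$. So the expression does not decrease when we replace the triples $(z_x,z'_x,u_x)$, one at a time, by the corresponding triples $s^l(1,1,1-2^{-l})$. To bound $z$ we do the same, except that the triple of $w$ is set to $(1,1,1)$.

For the $d$ outer vertices $x\ne w$, put $e_x=s^l/A\le1$ and $f_x=e_x(1-2^{-l})$, where $l$ depends on $x$. The definition of $A$, with $g=l$ and with $g=l+1$, gives
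\[
f_x\le\frac23,\qquad 2e_x+f_x\le\frac2s,\qquad\text{and hence}\qquad e_x+f_x\le\frac4{3s}.
\]
Let $E=\prod e_x$, $U=\prod f_x$ and $S=\sum_xe_x\prod_{y\ne x}f_y$, so that $z\le\frac s2(E+U+S)$.

\begin{claim}\label{cl:EUS}
We have $\frac s2(E+U+S)\le1$.
\end{claim}

\begin{proof}
For $d=1$ this is the inequality $2e_x+f_x\le2/s$. For $d=2$ we have $E+U+S=\prod(e_x+f_x)\le16/(9s^2)\le2/s$. Once $d\ge2$, we have $S\ge2U$, and a further vertex with values $e,f$ changes the sum by $(e-1)E+(e+f-1)U-(1-f)S\le\frac23U-\frac13S\le0$.
\end{proof}

Thus $z\le1$. Moreover $\frac s2(E+U)\le\frac23$. If $l$ is the integer belonging to $w$, then
\[
z'\le s^l\cdot\tfrac s2\bigl(E+U+(1-2^{-l})S\bigr)\le s^l\bigl(1-\tfrac132^{-l}\bigr)\le s^{5/2}.
\]
The last step is trivial for $l\ge3$ and follows from $s^2\ge4/5$ for $l=0,1,2$. This proves \eqref{eq:ind1} and Lemma~\ref{lem:dom}. \qed

\subsection{Proof of the lower bound}

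Let $S_g$ be the star $K_{1,g}$ with every edge subdivided, rooted at a leaf $w$ at distance two from the centre. The cases $g=2$ and $g=6$ appear in \cite{PPV} and \cite{Rote} respectively. The tree $S_g$ splits into one block of three vertices, containing $w$ and the centre, and $g-1$ blocks of two. All but one of its $3\cdot2^{g-1}$ selections are good.

Take an edge $hh'$ and join $h$ to the roots of $S_{g_1-1},S_{g_2},\dots,S_{g_r}$. This tree has $n$ vertices and a packing of size $\gamma$. The vertex $h$ together with any good selections forms a dominating set of size $\gamma$. Since $3\cdot2^{g_1-2}-1\ge\frac25(3\cdot2^{g_1-1}-1)$, Theorem~\ref{th:dom} follows. \qed

The remaining values of $r$ need nothing new. For $r>\gamma/2$, adding leaves to $h$ shows that the bound $\sqrt5^{\,\gamma}$ is sharp up to an absolute constant. For $r\le0$, we have $\Gamma\le\prod_{p\in P}|N[p]|\le2^{n-\gamma}$, with equality for unions of copies of $K_1$ and $K_2$.

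\section{Minimum total dominating sets in forests}

From now on, a set \emph{dominates} a vertex if it contains one of its neighbours. An \emph{open packing} is a set $P$ of vertices with pairwise disjoint open neighbourhoods, and a \emph{selection} consists of one neighbour of each $p\in P$. Rall \cite{Rall} proved that every tree of order at least two has an open packing of size $\gamma_t$. For such a packing, the minimum total dominating sets are the selections that dominate all vertices. In particular $\Gamma_t\le\prod_{p\in P}\deg p\le2^{n-\gamma_t}$. For $n/\gamma_t\le3/2$ and even $\gamma_t$, unions of copies of $K_2$ and $K_{1,2}$ attain this bound.

A bush has an open packing of size $\tau(B)$, formed by $p$, $q$, and the centre and one unattached leaf of each star. So the sets counted by $Z(B)$ are selections. Distinguishing whether $p$ and $q$ are selected gives \eqref{eq:Z}. We also get $Z(B)\le2^{n(B)-\tau(B)}$, and so $\Phi(\rho)\le(\rho-1)\log2$.

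All our examples use the following \emph{hub construction}. Take a path $h_0h_1h_2h_3$ and join $h_1$ to the roots of some bushes $B_i$. Adding $h_0$ and $h_3$ to their open packings shows that the resulting tree has
\[
n=4+\sum n(B_i),\qquad\gamma_t=2+\sum\tau(B_i),\qquad\Gamma_t=\prod Z(B_i).
\]
A further pendant path at $h_1$ with one, two or three new vertices raises $\gamma_t$ by $0$, $1$ or $2$ respectively, and multiplies $\Gamma_t$ by $1$, $1$ or $2$.

\subsection{Weights of stars and bushes}

Fix real numbers $a,b$. The \emph{weight} of a bush is $Z(B)e^{-an(B)-b\tau(B)}$, and the weight of $K_{1,m}$ is $e^{-\delta_m}$, where
\[
\delta_m=(m+1)a+2b-\log m.
\]
We call $(a,b)$ \emph{admissible} if all bushes and all stars with $m\ge2$ have weight at most $1$. Equivalently, $\Phi(\rho)\le a\rho+b$ for all $\rho$.

Suppose that $\delta_m\ge0$ for all $m\ge2$. Then $a>0$ and $\delta_m\to\infty$, so we may define
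\[
\kappa=\min_{m\ge2}\frac{\delta_m}{\log(m/(m-1))},\qquad c(\kappa)=\max_{0\le \xi\le1}\xi^\kappa(1-\xi)=\frac{\kappa^\kappa}{(1+\kappa)^{1+\kappa}}.
\]
A \emph{star bundle} is a finite, possibly empty, collection of stars $K_{1,m_i}$ with $m_i\ge2$, each joined by a leaf to the same vertex. Its parameters are $\sigma=\prod e^{-\delta_{m_i}}$ and $\psi=\prod(1-1/m_i)$. For $0<\varphi\le1$ they satisfy
\begin{equation}\label{eq:price}
\sigma\le\psi^\kappa,\qquad\sigma(1-\varphi\psi)\le c(\kappa)\varphi^{-\kappa},
\end{equation}
and the same holds with any smaller positive number in place of $\kappa$. A bush of type $(2,2)$ has just one star bundle, and its weight is
\begin{equation}\label{eq:22}
4e^{-4a-2b}\sigma(1-\psi/2)=\tfrac43e^{-\delta_3}\sigma(1-\psi/2).
\end{equation}
We write $B(m,l)$ for the bush of type $(2,2)$ whose bundle consists of $l$ copies of $K_{1,m}$.

\begin{lemma}\label{lem:bush}
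Suppose that $\delta_m\ge0$ for all $m\ge2$.
\begin{enumerate}
\item[(i)] If $a\ge\log\frac32$, then every bush weighs at most as much as some bush of type $(2,2)$.
\item[(ii)] If $\kappa\ge1/12$, then every bush not of type $(2,2)$ has weight at most $1$.
\item[(iii)] If $\kappa\ge1/10$, then $(a,b)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma,\psi$ belong to the bundle at some $y\in Y$. By \eqref{eq:Z} the weight is at most $kje^{-(k+j)a-2b}\sigma(1-\psi/2)$. This is at most \eqref{eq:22}, since $ke^{-ka}$ is non-increasing on integers $k\ge2$.

(ii) Let $H_r=\max_{0\le\psi\le1}\psi^{r/12}(1+(1-\psi)^r)$. This sequence is non-increasing, with $H_0=2$ and $H_1=2^{13/12}c(1/12)<1.6$. The AM--GM inequality gives $\psi^\xi\le\xi^\xi(1-\xi)^{1-\xi}(1+\psi)$ for $0<\xi<1$, and $(1+\psi)(1+(1-\psi)^2)=2-\psi^2+\psi^3\le2$. Taking $\xi=r/12$ yields
\[
H_2\le1.3,\qquad H_3\le7/6,\qquad H_6\le1.
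\]
For any $r$ star bundles we have $\prod\sigma_i\cdot(1+\prod(1-\psi_i))\le H_r$, because replacing the $\psi_i$ by their geometric mean does not decrease $\prod(1-\psi_i)$. Also $\sigma_i(1-\psi_i)\le c(1/12)<3/4$. Put $i=k-2$ and $l=j-2$. As $\delta_{k+j-1}\ge0$, we have $e^{-(k+j)a-2b}\le1/(i+l+3)$. By \eqref{eq:Z} it now suffices to show, for $(i,l)\ne(0,0)$, that
\[
\bigl(H_i+l(\tfrac34)^i\bigr)\bigl(H_{l+1}+i(\tfrac34)^{l+1}\bigr)\le i+l+3.
\]
For $i=0$ this reads $(l+2)H_{l+1}\le l+3$, which follows from the bounds on $H_2,H_3,H_6$. For $l=0$ the left side is at most $3.76$ if $i=1$, and at most $2.08+i$ if $i\ge2$.

For $i,l\ge1$, expand the product. The terms $iH_i(\frac34)^{l+1}$ and $lH_{l+1}(\frac34)^i$ are at most $i$ and $l$. Since $i(\frac34)^i<1.27$ and $l(\frac34)^{l+1}<0.95$, the other two terms sum to at most $2.08+0.75\cdot0.95<3$ if $i=1$, and to at most $1.69+1.27\cdot0.95<3$ if $i\ge2$.

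(iii) By \eqref{eq:price} and $e^{-\delta_3}\le(2/3)^{0.1}$, the weight \eqref{eq:22} is at most $(4/3)^{1.1}c(0.1)<0.99$. The other types are covered by (ii).
\end{proof}

\subsection{Proof of the upper bound}

The following lemma is the core of the paper.

\begin{lemma}\label{lem:main}
If $(a,b)$ is admissible and $a+b\ge0$, then every forest $F$ satisfies $\Gamma_t(F)\le e^{an+b\gamma_t}$.
\end{lemma}

To deduce the upper bound in Theorem~\ref{th:main}, take a supporting line $a\rho+b$ of $\Phi$ at $n/\gamma_t>3/2$. Since $\Phi(3/2)\ge\frac12\log2$ and $\Phi(\rho)\le(\rho-1)\log2$, we have $a\le\log2\le3a+2b$. Hence $a+b\ge0$, and the lemma applies.

We now prove the lemma. A \emph{packed tree} is now a tree $T$ of order at least two with an open packing $P$ such that every vertex lies in $P$ or has a neighbour in $P$. Vertices outside $P$ are \emph{outer}, and each selection has weight $e^{-a|V(T)|-b|P|}$.

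Choose an open packing of $F$ of size $\gamma_t$, and delete the vertices that neither belong to it nor have a neighbour in it. No selection uses them, and $a>0$. So it suffices to show that in each packed tree the total dominating selections have total weight at most $1$. The only packed tree without an outer vertex is $K_2$ with $P=V(K_2)$, and for it this is the assumption $a+b\ge0$. We will not use that assumption again.

\emph{We may assume $0<\kappa\le1/10$.} Indeed, if $\kappa=0$, we increase $b$ slightly and pass to the limit. If $\kappa>1/10$, we decrease $b$ until $\kappa=1/10$. This strengthens the conclusion and preserves admissibility by Lemma~\ref{lem:bush}(iii).

Put $\eta=11^{-\kappa}>11/14$. The function $c(\kappa)^{1/\kappa}=\frac\kappa{1+\kappa}(1+\kappa)^{-1/\kappa}$ is increasing, and is less than $\frac1{11}\cdot\frac25$ at $\kappa=1/10$. By \eqref{eq:price}, every star bundle therefore satisfies
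\begin{equation}\label{eq:eta}
\sigma(1-\tfrac25\psi)\le\eta.
\end{equation}

Let $\mathcal S$ be the set of pairs $(\sigma,\sigma(1-\psi))$ of all star bundles. For $v=(z,u)$ with $0\le u\le z$, define
\[
\|v\|=\inf\Bigl\{\sum t_i:\ v\le\sum t_iv_i,\ t_i\ge0,\ v_i\in\mathcal S\Bigr\},
\]
where the sums are finite. This function is monotone, convex and positively homogeneous. Since $\mathcal S$ is closed under $*$, we also have $\|v_1*v_2\|\le\|v_1\|\|v_2\|$.

\begin{claim}\label{cl:norm}
We have $\|(1,1)\|\le1.415$, $\|(1,\frac12)\|\le(9/4)^\kappa$ and $\|(\eta,\frac12)\|\le(9/32)^\kappa$.
\end{claim}

\begin{proof}
Let $m$ attain the minimum defining $\kappa$, and let $\omega=1-1/m\ge1/2$. Then $\omega^{l\kappa}(1,1-\omega^l)\in\mathcal S$ for all integers $l\ge0$. Given $0<\psi\le1$, write $\psi=t\omega^l+(1-t)\omega^{l+1}$ with $0\le t\le1$. Then
\[
\|(1,1-\psi)\|\le t\omega^{-l\kappa}+(1-t)\omega^{-(l+1)\kappa}\le\bigl(t\omega^{-l}+(1-t)\omega^{-l-1}\bigr)^\kappa\le\Bigl(\frac9{8\psi}\Bigr)^\kappa,
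\]
because $\psi\bigl(t\omega^{-l}+(1-t)\omega^{-l-1}\bigr)=1+t(1-t)(\omega+\omega^{-1}-2)\le9/8$. Apply this with $\psi=\frac1{11},\frac12,\frac4{11}$, and use $(1,1)\le\frac{11}{10}(1,\frac{10}{11})$ and $(\eta,\frac12)\le\eta(1,\frac7{11})$. For the first bound, note that $\frac{11}{10}(99/8)^{0.1}<1.415$.
\end{proof}

The edges incident with $P$ split a packed tree into components, called \emph{blocks}. A block is either $N[p]$ for some $p\in P$ with no neighbour in $P$ (a \emph{single block}), or $N[p]\cup N[q]$ for adjacent $p,q\in P$ (a \emph{double block}). All other edges join outer vertices of different blocks. We define branches, good selections, the weights $z,z',u$, and bundles as in Section~2. We prove by induction on the order that every branch satisfies
\begin{equation}\label{eq:ind2}
z\le1,\qquad\text{and either}\quad\|(z,u)\|\le1\quad\text{or}\quad\bigl(u\le\tfrac12\text{ and }z'\le\eta\bigr).
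\end{equation}
Again $z'\le z$, so this will prove the lemma.

A tree is bipartite, and each colour class can only be dominated from the other. Hence, for a uniformly random good selection, containing the root and dominating the root are independent events. Let $\theta=z'/z$, or $\theta=0$ if $z=0$. Requiring the root to be dominated then multiplies both $z$ and $u$ by $\theta$.

Consider a branch with root $w$, and assume \eqref{eq:ind2} for smaller branches. For each outer vertex $x$ in the block of $w$, let $v_x=(z_x,u_x)$ be the $*$-product of the pairs $(z,u)$ in the bundle at $x$, and let $\theta_x$ be the product of their values $\theta$. The bundle contributes the factor $u_x$ if it has to dominate $x$, and $z_x\le1$ otherwise. If $x$ is not selected, there is an additional factor $\theta_x$.

\begin{claim}\label{cl:bundle2}
We have $(1+\theta_x)\|v_x\|\le2$.
\end{claim}

\begin{proof}
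Suppose that $r$ branches of the bundle have $\|(z,u)\|>1$. Each of them satisfies $(z,u)\le(1,\frac12)$ and $\theta(z,u)\le(\eta,\frac12)$, and the $*$-product of their pairs is at most $(1,1)$. By Claim~\ref{cl:norm} and submultiplicativity,
\[
\|v_x\|\le\xi:=\min\{1.415,(9/4)^{r\kappa}\},\qquad\theta_x\|v_x\|\le(9/32)^{r\kappa}\le\xi^{-1.56},
\]
as $(9/4)^{1.56}<32/9$. The convex function $\xi+\xi^{-1.56}$ equals $2$ at $\xi=1$ and is less than $1.997$ at $\xi=1.415$.
\end{proof}

\begin{claim}\label{cl:replace}
Let $0\le\alpha\le\beta$ and $\mu,\nu\ge0$. Then $(\alpha+\beta\theta_x)(\mu z_x+\nu u_x)$ is at most the supremum of the same expression over star bundles at $x$, that is, over $v_x\in\mathcal S$ with $\theta_x=1$.
\end{claim}

\begin{proof}
The first factor is at most $(\alpha+\beta)(1+\theta_x)/2$. The second is at most $\|v_x\|\sup_{(z,u)\in\mathcal S}(\mu z+\nu u)$. Now use Claim~\ref{cl:bundle2}.
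\end{proof}

We complete the induction by considering the possible blocks containing $w$.

\medskip\noindent\emph{Case 1: the block contains a vertex of $P$ of degree one.} If the block is double, it is a star $K_{1,m}$ with $m\ge2$ and $w$ is a leaf of it. All bundle factors are at most $1$, so $(z,u)\le e^{-\delta_m}(1,1/m)\in\mathcal S$. If the block is single, then $z\le e^{-2a-b}\le1/\sqrt3$ because $\delta_3\ge0$, and so $\|(z,u)\|\le1.415/\sqrt3<1$. In both cases \eqref{eq:ind2} holds.

\medskip\noindent\emph{Case 2: the block is double, with $\deg p=k\ge2$ and $\deg q=j\ge2$.} Let $X$ and $Y$ be the sets of outer neighbours of $p$ and $q$, with $w\in X$. Then
\begin{gather*}
z'=e^{-(k+j)a-2b}L(X,Y)L(Y,X),\quad\text{where}\\
L(X,Y)=\prod_{x\in X}\theta_x\prod_{y\in Y}z_y+\Bigl(\sum_{x\in X}\ \prod_{x'\in X\setminus\{x\}}\theta_{x'}\Bigr)\prod_{y\in Y}u_y.
\end{gather*}
The two terms of $L(X,Y)$ correspond to the selected neighbour of $p$ being $q$ or lying in $X$. Since $u_y\le z_y$, the dependence on any one bundle has the form required in Claim~\ref{cl:replace}. This remains so after other bundles have been replaced by star bundles.

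We obtain $z$ by replacing $u_w$ with $z_w$. Hence $z\le W$, where $W$ is the value of the expression at $z_w=u_w=\theta_w=1$. In $W$, the terms in which $w$ is selected weigh no more than those in which $q$ is selected, so $u\le W/2$. Replacing the remaining bundles one by one shows that $W$ is at most the supremum of the weights of bushes of type $(k,j)$. Thus $z\le1$ and $u\le1/2$.

To bound $z'$, we may assume by Claim~\ref{cl:replace} that all bundles, including the one at $w$, are star bundles. As $z'$ does not depend on the root, we may also move the root within the block so that $k\le j$. Let $\sigma,\psi$ belong to the bundle at $w$. Removing this bundle leaves a bush. Write its weight as $I+O\le1$, where $I$ comes from the selections containing $p$. If $k=j=2$, then $I=O$. Otherwise
\[
I\le ke^{-(k+j)a-2b}\le\frac k{k+j-1}\le\frac35.
\]
In either case $I\le3/5$, and \eqref{eq:eta} gives $z'=\sigma(I+(1-\psi)O)\le\sigma(1-\frac25\psi)\le\eta$.

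\medskip\noindent\emph{Case 3: the block is single, with $\deg p=k\ge2$.} Now
\[
z'=e^{-(k+1)a-b}\Bigl(\sum_x\prod_{x'\ne x}\theta_{x'}\Bigr)\prod_xu_x,
\]
where $x$ and $x'$ range over $N(p)$. Since $k\ge2$ and all $\theta_x\le1$, Claim~\ref{cl:replace} applies again. Defining $W$ as before, we have $z\le W$ and $u\le W/2$. Let $\zeta\le\eta$ be the supremum of $\sigma(1-\psi)$ over star bundles, and put $Q=ke^{-(k+1)a-b}\zeta^{k-1}$. Replacing the bundles gives $W\le Q$ and $z'\le Q\zeta$.

By \eqref{eq:Z}, a bush of type $(k,k)$ with $2k-3$ identical bundles has weight at least $k^2e^{-2ka-2b}(\sigma(1-\psi))^{2k-3}$. Admissibility therefore yields $Q^2\le k^2e^{-2ka-2b}\zeta^{2k-3}\le1$. Hence $z\le1$, $u\le1/2$ and $z'\le\eta$. This proves \eqref{eq:ind2} and Lemma~\ref{lem:main}. \qed

\subsection{The two extremal constants}

\begin{proof}[Proof of Theorem~\ref{th:order}]
The bush $B(3,l)$ has $4l+4$ vertices and $Z=4\cdot3^l-2^{l+1}$. For $l=4$ these numbers are $20$ and $292$. The hub construction with copies of $B(3,4)$ and extra leaves gives the lower bound.

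For the upper bound, we show that $a=\frac1{20}\log292$, $b=0$ is admissible. We have $\delta_2>0.158$, $\delta_3>0.0367$, $\delta_4>0.0328$ and $\delta_m>0.093$ for $m\ge5$. Hence $\delta_m\ge0.09\log\frac m{m-1}$ for all $m\ge2$, with at least $0.006$ to spare unless $m=3$. By Lemma~\ref{lem:bush}(ii), only type $(2,2)$ needs checking.

If some star of the bush is not $K_{1,3}$, then \eqref{eq:22} is at most
\[
4e^{-4a}\cdot e^{-0.006}\cdot2^{0.09}c(0.09)<e^{0.251-0.006-0.248}<1.
\]
The weight of $B(3,l)$ is log-concave in $l$. Its values for $l=3,4,5$ are $92/292^{4/5}<1$, $1$ and $908/292^{6/5}<1$, so it never exceeds $1$. Lemma~\ref{lem:main} completes the proof.
\end{proof}

To compare with Conjecture~\ref{conj}, we use, for $M>0$ and $\Lambda\ge0$, the pair
\begin{equation}\label{eq:tangent}
a=\frac1M,\qquad2b=\log M-1-\frac1M+\Lambda.
\end{equation}
Then $\delta_m=d(m/M)+\Lambda$, where $d(\xi)=\xi-1-\log\xi\ge0$. In particular $a+b=\delta_1/2\ge0$. At $\rho=(M+1)/2$ we have $a\rho+b=\frac12(\log M+\Lambda)$.

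\begin{proof}[Proof of Theorem~\ref{th:lambda}]
The bush $B(2,3)$ has $n=13$, $\tau=8$ and $Z=30$. Joining more and more copies of it to a hub gives trees with $\lambda^8\to30(4/9)^4=2560/2187$.

Let $\Lambda=\frac14\log\frac{2560}{2187}=0.039369\ldots$. By Lemma~\ref{lem:main}, applied with $M=2n/\gamma_t-1$, it suffices to show that \eqref{eq:tangent} is admissible for every $M>0$. If $M\le2.46$, then $a\ge\log\frac32$. If $M>2.46$, then $\delta_2>0.059$ and $\delta_m\ge\Lambda$ for $m\ge3$, so $\kappa\ge1/12$. In both cases Lemma~\ref{lem:bush} leaves only type $(2,2)$.

Suppose that such a bush has $i$ stars $K_{1,2}$ and $t$ larger stars, so that $\psi\ge2^{-i}(2/3)^t$. Put
\[
J_i=\min_{M>0}\bigl(d(3/M)+i\,d(2/M)\bigr)=(i+1)\log\frac{2i+3}{i+1}-\log(3\cdot2^i),
\]
which is non-decreasing in $i$. By \eqref{eq:22}, it is enough to verify that
\[
J_i+(i+t+1)\Lambda-\log\bigl(1-2^{-i-1}(2/3)^t\bigr)\ge\log\tfrac43=0.2876\ldots.
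\]
The left side is convex in $t$, and its minima over integers $t\ge0$ are as follows.
\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\\hline
\text{minimising }t&4&3&1&0&0\\
\text{minimum}&0.300\ldots&0.314\ldots&0.301\ldots&\log\frac43&0.299\ldots
\end{array}
\]
For $i\ge5$ the left side exceeds $J_4+6\Lambda>0.3$.
\end{proof}

\subsection{Comparison with the conjectured bound}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Write $\Delta(M)=2\Phi(\frac{M+1}2)-\log M$. A bush with $t$ stars and $M(B)=2n(B)/\tau(B)-1$ gives
\[
\Delta(M(B))\ge\frac{\log Z(B)}{t+1}-\log M(B).
\]
By Hoeffding's lemma, the logarithm exceeds its chord on $[M_1,M_2]$ by at most $\frac18\log^2(M_2/M_1)\le(M_2-M_1)^2/(8M_1M_2)$. As $\Phi$ is concave, on this interval we have
\begin{equation}\label{eq:chord}
\Delta(M)\ge\min\{\Delta(M_1),\Delta(M_2)\}-\frac{(M_2-M_1)^2}{8M_1M_2}.
\end{equation}

\emph{Positivity.} The star $K_{1,2}$ and the bushes $B(2,3)$ and $B(3,4)$ give $\Delta(2)\ge0$, $\Delta(9/4)>0.039$ and $\Delta(3)>0.036$. For $0<\xi\le1$, concavity yields $\Delta(2+\xi/4)\ge\xi(0.039+\log\frac98-\frac18)>0$, and \eqref{eq:chord} covers $[9/4,3]$.

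For an integer $m\ge4$, take $k+j=m+1$ with $|k-j|\le1$. Let each of the $m-2$ bundles consist of $l=\lceil m\log4m\rceil$ copies of $K_{1,m}$. Then $M(B)=m$, $\psi\le1/(4m)$ and $Z(B)\ge kj\,m^t(1-(m-2)\psi)$. Hence
\[
\Delta(m)\ge\frac{\log\frac{(m+2)(3m+2)}{16m}}{(m-2)l+1}>\frac1{8m(m-1)}.
\]
For $m=4$ the last inequality is $\frac1{25}\log\frac{21}{16}>\frac1{96}$. For $m\ge5$ the numerator exceeds $\frac18\log4m$ and the denominator is at most $m(m-1)\log4m$. Now \eqref{eq:chord} covers every interval $[m,m+1]$ with $m\ge3$.

\emph{Asymptotic lower bound.} Take $k=j=\lceil\sqrt{em}\rceil$, and let each bundle consist of $\lceil m\log(k\log k)\rceil$ copies of $K_{1,m}$. As $m\to\infty$,
\[
t\sim\sqrt e\,m^{3/2}\log m,\qquad Z(B)\sim k^2m^t,\qquad M(B)=m-\frac{m-2k+1}{t+1}.
\]
Thus $Z(B)/M(B)^{t+1}\to e^2$, and $\Delta(M(B))\ge(2-o(1))/t$. Since $M(B)=m-o(1)$, interpolating by \eqref{eq:chord} costs only $O(m^{-2})$.

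\emph{Asymptotic upper bound.} Fix $\varepsilon>0$, let $M$ be large, and use \eqref{eq:tangent} with $\Lambda=(2+4\varepsilon)/(\sqrt e\,M^{3/2}\log M)$. For $m\le M-M^{3/4}$ we have $d(m/M)\ge\frac12M^{-1/2}\ge M\Lambda$. Hence $\kappa\ge\min_{m\ge2}(m-1)\delta_m\ge(1-o(1))M\Lambda$. By \eqref{eq:price}, every star bundle then satisfies $\sigma(1-\psi)\le e^{-L}$, where $L=(1+\varepsilon)/\sqrt{eM}$. So a bush has weight at most
\[
e^{-(k+j)a-2b}\bigl(1+(j-1)e^{-(k-2)L}\bigr)\bigl(1+(k-1)e^{-(j-1)L}\bigr).
\]
If $k\ge M^{3/4}$, then $ke^{-(k-2)L}\le1$ and the second bracket is at most $k$. The product of the brackets is then at most $k+j-1$, and the weight is at most $1$. The case $j\ge M^{3/4}$ is analogous. Otherwise we use $e^{-(k+j)a-2b}\le e/M$ and $ke^{-kL}\le1/(eL)$ to bound the weight by
\[
\frac eM\Bigl(O(M^{3/4})+\frac{e^{3L}}{(eL)^2}\Bigr)=\frac1{(1+\varepsilon)^2}+o(1)<1.
\]
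The pair is therefore admissible, and $\Delta(M)\le\Lambda$.
\end{proof}

\subsection{Proof of the lower bound}

It remains to prove the second part of Theorem~\ref{th:main}. Let $\mathcal L$ be the set of pairs $(a,b)$ such that $a\rho+b$ is a supporting line of $\Phi$ at some $\rho\in K$. This is a compact set of admissible pairs.

\begin{claim}\label{cl:strict}
Every pair in $\mathcal L$ has $\delta_m>0$ for all $m\ge2$.
\end{claim}

\begin{proof}
For $m\ge3$ this follows from Theorem~\ref{th:gap}. Suppose that $\delta_2=0$ for a supporting line at $\rho\in K$. The weight of $B(2,l)$ then tends to $2e^{-a}$ as $l\to\infty$. Hence $a\ge\log2$ and $\Phi(\rho)\ge(\rho-1)\log2$.

Now consider instead, for small $\varepsilon>0$, the pair with $a=\log2-\varepsilon$ and $\delta_2=\varepsilon(\rho-\frac32)$. It has $\kappa=\delta_2/\log2$. By \eqref{eq:price}, the weight \eqref{eq:22} is at most $e^\varepsilon(2\kappa)^\kappa$, which is less than $1$ for small $\varepsilon$. This pair is admissible by Lemma~\ref{lem:bush}(i), so $\Phi(\rho)\le a\rho+b=(\rho-1)\log2-\delta_2/2$, a contradiction.
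\end{proof}

Since also $a>0$ on $\mathcal L$, compactness gives $\varepsilon>0$ such that $\delta_m\ge\varepsilon(m+1)$ for all $m\ge2$ and all pairs in $\mathcal L$. Every bush then has weight at most $n(B)e^{-\varepsilon n(B)}$. So there is a finite set $\mathcal B$ of bushes such that the points of all stars and of all other bushes lie at least $\varepsilon/2$ below every line in $\mathcal L$.

For $\rho\in K$, the point $(\rho,\Phi(\rho))$ is a limit of convex combinations of points of stars and bushes. It lies on a line in $\mathcal L$, so the mass these combinations put outside $\mathcal B$ tends to zero. It is therefore a convex combination of points of $\mathcal B$. Consequently, if $n/\gamma_t\in K$, there are real numbers $t_B\ge0$ with
\[
\bigl(n,\ \gamma_t,\ \gamma_t\Phi(n/\gamma_t)\bigr)=\sum_{B\in\mathcal B}t_B\bigl(n(B),\ \tau(B),\ \log Z(B)\bigr).
\]

Take $\lfloor t_B\rfloor$ copies of each $B\in\mathcal B$ and discard any two of these bushes, which is possible for large $\gamma_t$. The product of the remaining values $Z(B)$ is at least $c_Ke^{\gamma_t\Phi(n/\gamma_t)}$, where $c_K>0$ depends only on $\mathcal B$. Every bush satisfies $2n(B)-3\tau(B)\ge2$, so the unused parts $n'$ of $n$ and $\gamma'$ of $\gamma_t$ satisfy $\gamma'\ge4$ and $2n'-3\gamma'\ge4$.

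Join the remaining bushes to a hub. Add pendant paths with three new vertices, and at most one with two, until the total domination number is $\gamma_t$. The hub and these paths use at most $(3\gamma'+3)/2\le n'$ vertices. Leaves at $h_1$ then bring the order to $n$. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Concluding remarks}

Theorem~\ref{th:lambda} also settles the two questions that close \cite{PPV}. They concern the class $\mathcal F'$ of forests whose components are trees $G(k,l,m)$. In our terms, $G(k,l,m)$ is a single block with $k$ outer vertices, each carrying $l$ copies of $K_{1,m+1}$. Use \eqref{eq:tangent} with any $M$ and $\Lambda=\frac1{50}\log2$, so that $\kappa\ge1/50$. Since $\delta_{2k+1}\ge0$ and $c(1/50)<e^{-1/(4e)}$, such a tree satisfies
\[
\Gamma_te^{-an-b\gamma_t}=ke^{-(k+1)a-b}\bigl(\sigma(1-\psi)\bigr)^k\le\sqrt{k/2}\;e^{-k/(4e)}\le1.
\]
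Hence $\lambda\le2^{1/100}<1.007$ on $\mathcal F'$.

The first question asks whether $\lambda$ has the same supremum on $\mathcal F'$ as on all forests, so its answer is negative. The second asks for a threshold $c>1$ such that every forest $F$ with $\lambda(F)>c$ has an almost spanning subforest $F'\in\mathcal F'$ with $\lambda(F')\ge\lambda(F)$. This fails for every $c<(2560/2187)^{1/8}$, and holds vacuously for all other $c$.

Our argument reduces the extremal problem to bushes without listing those that are needed at each ratio.

\begin{question}
Is there a simple explicit description of the bushes whose points are the corners of $\Phi$?
\end{question}

\begin{thebibliography}{9}

\bibitem{Alvarado} J.~D. Alvarado, S.~Dantas, E.~Mohr and D.~Rautenbach. On the maximum number of minimum dominating sets in forests. \emph{Discrete Math.} 342 (2019), 934--942.

\bibitem{Edwards} M.~Edwards, G.~MacGillivray and S.~Nasserasr. Reconfiguring minimum dominating sets: the $\gamma$-graph of a tree. \emph{Discuss. Math. Graph Theory} 38 (2018), 703--716.

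\bibitem{Fricke} G.~H. Fricke, S.~M. Hedetniemi, S.~T. Hedetniemi and K.~R. Hutson. $\gamma$-graphs of graphs. \emph{Discuss. Math. Graph Theory} 31 (2011), 517--531.

\bibitem{HMR} M.~A. Henning, E.~Mohr and D.~Rautenbach. On the maximum number of minimum total dominating sets in forests. \emph{Discrete Math. Theor. Comput. Sci.} 21(3) (2019), \#3.

\bibitem{MM} A.~Meir and J.~W. Moon. Relations between packing and covering numbers of a tree. \emph{Pacific J. Math.} 61 (1975), 225--233.

\bibitem{PPV} J.~Petr, J.~Portier and L.~Versteegen. On the number of minimum dominating sets and total dominating sets in forests. arXiv:2206.13182 (2022).

\bibitem{Rall} D.~F. Rall. Total domination in categorical products of graphs. \emph{Discuss. Math. Graph Theory} 25 (2005), 35--44.

\bibitem{Rote} G.~Rote. Minimal dominating sets in a tree: counting, enumeration, and extremal results. arXiv:1903.04517 (2019).

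\bibitem{Tal} D.~S. Taletskii. On the number of minimum total dominating sets in trees. \emph{J. Appl. Ind. Math.} 17 (2023), 213--224.

\end{thebibliography}

\end{document}
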